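# Guided modes of line defects in three-dimensional periodic media, without band-edge hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Hoang, Plum and Wood counted the eigenvalues that a weak non-negative line defect creates in a spectral gap of $-\varepsilon_0^{-1}\Delta$ on $\mathbb R^3$, assuming that the gap edge is non-degenerate. We remove this assumption. For every bounded periodic medium and every longitudinal quasimomentum $k_x\ne0,\pm\pi$, we prove that each gap edge is attained at only finitely many transverse quasimomenta. For mirror-symmetric media this holds for all $k_x$. It follows that every line defect, of any size and sign, creates only finitely many eigenvalues in each gap. We also find the exact number created by a weak defect, however degenerate the edge is. As a by-product, the band extrema of every bounded real $\mathbb Z^3$-periodic potential are attained on sets of dimension at most one.

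## 1. Introduction

### 1.1 Setting

Let $\varepsilon_0\in L^\infty(\mathbb R^3)$ be real and $\mathbb Z^3$-periodic, with $\operatorname{ess\,inf}\varepsilon_0>0$. Put
$$\Omega=(0,1)\times\mathbb R^2,\qquad \Omega_R=(0,1)\times(-R,R)^2 .$$
A *defect* is a real function $\varepsilon_1\in L^\infty(\Omega)$ that vanishes outside some $\Omega_R$ and satisfies $\operatorname{ess\,inf}(\varepsilon_0+\varepsilon_1)>0$. Fix $k_x\in[-\pi,\pi]$ and consider
$$L_0=-\varepsilon_0^{-1}\Delta,\qquad L=-(\varepsilon_0+\varepsilon_1)^{-1}\Delta$$
on $\Omega$, with $k_x$-quasiperiodic boundary conditions in $x$. These operators are self-adjoint in the corresponding weighted $L^2$ spaces and have the same essential spectrum. We write $\|\cdot\|_0$ for the norm of $L^2(\Omega,\varepsilon_0)$.

Let $\lambda_j(k)$, where $k=(k_y,k_z)\in\mathbb B=(\mathbb R/2\pi\mathbb Z)^2$, be the band functions of $L_0$. Let $\psi_j(\cdot,k)$ be the Bloch waves, orthonormal in $L^2((0,1)^3,\varepsilon_0)$.

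A *gap* is a connected component $(\mu_0,\mu_1)$ of $(0,\infty)\setminus\operatorname{spec}L_0$. We denote by $\mathcal N(\varepsilon_1)$ the number of eigenvalues of $L$ in the gap, with multiplicity. For an edge $\mu\in\{\mu_0,\mu_1\}$ put
$$K_\mu=\{k\in\mathbb B:\lambda_j(k)=\mu\text{ for some }j\},\qquad n(\mu)=\#\{(j,k):\lambda_j(k)=\mu\}.$$
If $\mu_0=0$, then $0\notin\operatorname{spec}L_0$ and $K_{\mu_0}=\emptyset$.

### 1.2 Previous results

Brown, Hoang, Plum and Wood [3] consider defects $\varepsilon_1\ge0$ that are bounded away from zero on a ball. They assume that, whenever $\lambda_j(k^0)=\mu_1$,
$$c|k-k^0|^2\le\lambda_j(k)-\mu_1\le C|k-k^0|^2\quad\text{near }k^0. \tag{ND}$$
They prove that $\mathcal N(\varepsilon_1)=n(\mu_1)$ for small defects. Using the lower bound in (ND), they also prove that $\mathcal N(\varepsilon_1)<\infty$ for non-negative defects of any size.

The later exact count for planar waveguides [4] also assumes non-degeneracy. For Schrödinger operators, weakly coupled gap eigenvalues were shown to exist in [13]. Zelenko [17] counted them at simple Morse edges and showed that there are infinitely many at a Morse–Bott curve of extrema in two dimensions. So an unconditional finiteness theorem must exclude curves of extrema.

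The best results I know on that question are the following.

- Filonov and Kachkovskiy [7] proved that band extrema of periodic elliptic operators on $\mathbb R^2$ are isolated. Their method is specific to dimension two. It does not cover $L_0$, which has infinitely many modes in the $x$-direction.
- Tao and Yang [14] proved that the gap edges of $-\Delta+V$ on $\mathbb R^d$ are isolated and non-degenerate for *generic* $V$. This gives no information about a specified medium, or about edges at a fixed $k_x$.
- Liu proved that extremal sets of *discrete* periodic Schrödinger operators have codimension at least two [11], and that the continuum Bloch variety is irreducible [12]. The latter result does not control its sections at a fixed energy.

### 1.3 New results

Consider the condition
$$k_x\notin\{0,\pm\pi\},\qquad\text{or}\qquad \varepsilon_0(-x,y,z)=\varepsilon_0(x,y,z). \tag{S}$$

**Theorem 1 (band edges).** *Under* (S), *the set $K_\mu$ is finite for every edge $\mu$ of every gap.*

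We now define the number that replaces $n(\mu)$. Let $L^2_c=\bigcup_RL^2(\Omega_R)$, and let $L^2_{\rm loc}$ consist of the functions that are square integrable on every $\Omega_R$. For $f\in L^2_c$, the spectral theorem defines
$$G_\mu(f)=\big\||L_0-\mu|^{-1/2}(f/\varepsilon_0)\big\|_0^2\in[0,\infty].$$
Put $\mathcal R_\mu=\{f\in L^2_c:G_\mu(f)<\infty\}$ and
$$\mathcal V_\mu=\Big\{\psi\in L^2_{\rm loc}:\int_\Omega f\bar\psi=0\ \text{ for all }f\in\mathcal R_\mu\Big\},\qquad N(\mu)=\dim\mathcal V_\mu .$$

This number can be read off from the bands. Suppose that $\mu$ has multiplicity $d$ at $k^0\in K_\mu$. For $k$ near $k^0$, the span of the $d$ Bloch waves with energies near $\mu$ has an orthonormal basis $\phi_1(\cdot,k),\dots,\phi_d(\cdot,k)$ that is real-analytic in $k$. To obtain it, apply the Riesz projection to a basis at $k^0$ and orthonormalise [9].

Let $B(k)$ be the matrix in this basis of $L_0-\mu_1$ if $\mu=\mu_1$, and of $\mu_0-L_0$ if $\mu=\mu_0$. Then $B$ is analytic, $B\ge0$ and $B(k^0)=0$. Let $\mathcal O$ be the ring of germs of complex-valued real-analytic functions at $k^0$. If $k^0$ is isolated in $K_\mu$, put
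$$I(k^0)=\{g\in\mathcal O^d:\langle B^{-1}g,g\rangle\text{ is integrable near }k^0\},\qquad N_{k^0}=\dim_{\mathbb C}\mathcal O^d/I(k^0).$$

**Theorem 2 (exact count).** *For every $\varepsilon_0$, $k_x$, gap and $R$ there is $c>0$ such that every defect $\varepsilon_1\not\equiv0$ vanishing outside $\Omega_R$, with $\|\varepsilon_1\|_\infty\le c$, satisfies*
$$\mathcal N(\varepsilon_1)=N(\mu_1)\ \text{ if }\varepsilon_1\ge0,\qquad \mathcal N(\varepsilon_1)=N(\mu_0)\ \text{ if }\varepsilon_1\le0 .$$
*One always has $N(\mu)\ge n(\mu)$. If $K_\mu$ is finite, in particular under* (S), *then*
$$N(\mu)=\sum_{k^0\in K_\mu}N_{k^0}<\infty. \tag{1.1}$$

For a bounded real $W$ vanishing outside some $\Omega_R$, let $\iota_\mu(W)$ be the positive index of the Hermitian form $\int W|\psi|^2$ on $\mathcal V_\mu$.

**Theorem 3 (defects of any sign).** *Assume* (S).

(a) *$\mathcal N(\varepsilon_1)<\infty$ for every gap and every defect.*

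(b) *If the form $\int W|\psi|^2$ is non-degenerate on $\mathcal V_{\mu_0}$ and on $\mathcal V_{\mu_1}$, then $\mathcal N(tW)=\iota_{\mu_1}(W)+\iota_{\mu_0}(-W)$ for all small $t>0$.*

Under (ND), formula (1.1) gives $N(\mu_1)=n(\mu_1)$, so the count of [3] is a special case of Theorem 2. In Section 6 we evaluate (1.1) at degenerate edges. We show that at an edge attained by a single band, $N(\mu)=n(\mu)$ if and only if every extremum has normal form $\xi^2+\eta^2$ or $\xi^2+\eta^4$.

The proof of Theorem 1 also gives a three-dimensional counterpart of the Filonov–Kachkovskiy theorem.

**Corollary 4.** *Let $V\in L^\infty(\mathbb R^3)$ be real and $\mathbb Z^3$-periodic. The set on which a band function of $-\Delta+V$ attains its maximum or minimum is contained in a real-analytic set of dimension at most one.*

One case remains open. If $k_x\in\{0,\pm\pi\}$ and the medium is not mirror-symmetric, Theorem 2 holds, but I have not excluded $N(\mu)=\infty$.

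**Method.** As in [7], a curve of extrema would continue to a complex curve of multiple points of the Fermi variety. We show that, far from the real space, every point of this curve is close to two different sheets of the free Fermi variety. The number of sheets per unit volume is unbounded, so they cannot be separated as in [7]. Instead, a lattice-point count shows that their near-intersections are too small to cover an analytic curve, except near rational directions. A variant of Thomas's argument [15] excludes those directions.

## 2. An analytic curve cannot be doubly resonant

In this section $\theta\in\mathbb R$ and $M\ge1$ are fixed. The dot product on $\mathbb C^2$ is bilinear, and $|\cdot|$ is the Hermitian norm. An *index* is a pair $\alpha=(\nu,m)\in(\theta+\mathbb Z)\times\mathbb Z^2$. Put
$$h_\alpha(\kappa)=\nu^2+(m+\kappa)\cdot(m+\kappa),\qquad\kappa\in\mathbb C^2 .$$
For $\kappa=a+ib$ with $a,b\in\mathbb R^2$,
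$$\operatorname{Re}h_\alpha=\nu^2+|m+a|^2-|b|^2,\qquad \operatorname{Im}h_\alpha=2b\cdot(m+a). \tag{2.1}$$
Call $\kappa$ *doubly resonant* if $|h_{\nu,m}(\kappa)|\le M$ and $|h_{\nu',m'}(\kappa)|\le M$ for two indices with $m\ne m'$.

A *curve* is a non-empty closed complex-analytic set of pure dimension one. We use three standard facts [5]:

- branches of curves have local holomorphic parametrisations;
- holomorphic functions on curves obey the maximum principle;
- a curve in $\mathbb C\times D$ that projects properly to a domain $D\subset\mathbb C$ is the zero set of a monic polynomial with coefficients holomorphic in $D$.

**Proposition 2.1.** *Every $\mathbb Z^2$-periodic curve $\Gamma\subset\mathbb C^2$ contains points with arbitrarily large $|\operatorname{Im}\kappa|$ that are not doubly resonant.*

### 2.1 Covering a curve

The next lemma is a weak form of the Alexander–Taylor–Ullman theorem [2]. The proof follows an idea of Alexander [1].

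**Lemma 2.2.** *Let $\mathcal B\subset\mathbb C^2$ be a closed ball of radius $r$ centred at a point of a curve $\Gamma$. If finitely many sets of diameters at most $d_i>0$ cover $\Gamma\cap\mathcal B$, then $\sum d_i^2\ge r^2/32$.*

*Proof.* Let the centre be $0$, and put $\Sigma=\sum d_i^2$. For $j=1,2$, the $j$-th coordinate projection of $\Gamma\cap\mathcal B$ lies in a bounded open set $U_j\subset\mathbb C$ of area at most $4\pi\Sigma$. Put
$$g_j(z)=\frac1\pi\int_{U_j}\frac{dA(\zeta)}{z-\zeta}.$$
Then $\bar\partial g_j=1$ in $U_j$. Comparison with a disc of the same area gives $|g_j|\le4\sqrt\Sigma$. The function
$$F(\kappa)=\sum_{j=1}^2\kappa_j\big(\bar\kappa_j-g_j(\kappa_j)\big)$$
is holomorphic on $U_1\times U_2$ and vanishes at $0$. On $\Gamma\cap\partial\mathcal B$ we have $\operatorname{Re}F\ge r^2-4r\sqrt{2\Sigma}$. By the maximum principle for $e^{-F}$ on $\Gamma\cap\mathcal B$, this lower bound cannot be positive. ∎

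### 2.2 Counting resonances

For $b\in\mathbb R^2\setminus\{0\}$ put $\tau=|b|$ and $\omega=b/\tau$, and let $\omega^\perp$ be a unit vector orthogonal to $\omega$. Define
$$r=\tau^{-1/5},\qquad P=\tau^{3/5},\qquad T=\tau^{1/25},$$
so that
$$P=r^2\tau,\qquad P^2=\tau/r,\qquad T^5=1/r .$$
Call $b$ *good* if no $p\in\mathbb Z^2\setminus\{0\}$ satisfies
$$|p\cdot\omega|\le\frac1{2P},\qquad|p\cdot\omega^\perp|\le\frac P2. \tag{2.2}$$
Suppose $b$ is good. By subdividing, we see that a rectangle with sides $l_1$ along $\omega$ and $l_2$ along $\omega^\perp$ contains at most
$$(1+2l_1P)(1+2l_2/P) \tag{2.3}$$
points of $\mathbb Z^2$.

Fix $\kappa_0=a+ib$ with $b$ good and $\tau$ sufficiently large in terms of $M$. Let $\mathcal B$ be the closed ball of radius $r$ about $\kappa_0$. Call an index $\alpha$ *active* if $|h_\alpha|\le M$ somewhere in $\mathcal B$. In this subsection, implied constants depend only on $M$.

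**Lemma 2.3.** *There are $O(r\tau/T)$ active indices.*

*Proof.* Put $\sigma=(m+a)\cdot\omega$ and $s=(m+a)\cdot\omega^\perp$. If $|h_\alpha(\kappa)|\le M$ with $\kappa\in\mathcal B$, then $|m+\kappa|\le2\tau$ by (2.1), and hence $|h_\alpha(\kappa_0)|\le5r\tau$. So every active index satisfies
$$|\sigma|\le3r,\qquad|\nu^2+s^2-\tau^2|\le6r\tau. \tag{2.4}$$
From (2.3) and (2.4) we obtain three facts.

1. For an interval $J$, the number of $m$ with $|\sigma|\le4r$ and $s\in J$ is $O(r(|J|+P))$.
2. For fixed $m$ and $y>0$, the number of active $(\nu,m)$ with $|\nu|\ge y$ is $O(1+r\tau/y)$.
3. If $(\nu,m)$ is active and $|\nu|\le y$, then $\big||s|-\tau\big|\le y^2/\tau+6r$.

We first treat small $|\nu|$.

- For $|\nu|\le r^2\tau$, (2.4) leaves $O(1)$ choices of $m$ for each $\nu$. This gives $O(r^2\tau)$ indices.
- For $r^2\tau<|\nu|\le r\tau$, facts 1 and 3 leave $O(r^3\tau)$ choices of $m$, and fact 2 leaves $O(1/r)$ choices of $\nu$ for each. This gives $O(r^2\tau)$ indices.
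- For $r\tau<|\nu|\le\tau/T$, there are $O(r\tau/T^2)$ choices of $m$ and $O(1)$ choices of $\nu$ for each.

All three bounds are $O(r\tau/T)$.

It remains to treat $\nu>\tau/T$, since the case $\nu<-\tau/T$ is the same. Let $\mathcal M$ be the set of $m$ that occur in such active indices. By fact 2 it suffices to show that $\#\mathcal M\lesssim r\tau/T$.

By Minkowski's theorem there is $q\in\mathbb Z^2\setminus\{0\}$ with
$$|q\cdot\omega|\le r/T,\qquad|q\cdot\omega^\perp|\le T/r .$$
Call $m\in\mathcal M$ *isolated* if $m+tq\notin\mathcal M$ for all integers $1\le t\le T$. For isolated $m$, the progressions $\{m+tq:0\le t\le T\}$ are pairwise disjoint. Each has at least $T$ elements and lies in the region $|\sigma|\le4r$, $|s|\le2\tau$. By fact 1 there are $O(r\tau/T)$ isolated points.

If $m$ is not isolated, there are active indices $(\nu,m)$ and $(\nu+l,m+tq)$, where $l\in\mathbb Z$, $1\le t\le T$, and both $\nu$ and $\nu+l$ exceed $\tau/T$. Put $d=t\,q\cdot\omega^\perp$, so that $1/2\le|d|\le T^2/r$. Subtracting the two instances of (2.4) gives
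$$|l(2\nu+l)+d(2s+d)|\le12r\tau. \tag{2.5}$$
Since $2\nu+l>2\tau/T$, it follows that $|l|\lesssim T^3/r$. With $\rho=(l^2+d^2)^{1/2}$ we therefore have $\rho^2\lesssim\tau^{16/25}\le r\tau$. Now (2.5) gives $|l\nu+ds|\lesssim r\tau$.

Thus the vector $(\nu,s)$ has length $\tau+O(r)$, and its component along $(l,d)/\rho$ is $O(r\tau/\rho)$. It lies within $O(r\tau/\rho)$ of one of the two points $\pm\tau(-d,l)/\rho$. By fact 1, each pair $(t,l)$ accounts for $O(r^2\tau/\rho+rP)$ values of $m$.

There are $O(T^4/r)$ pairs $(t,l)$, and $\rho\ge\max(|l|,1/2)$. So the number of non-isolated points is
$$\lesssim Tr^2\tau\log\tau+T^4P\lesssim T^4r^2\tau=r\tau/T.\qquad∎$$

**Lemma 2.4.** *The doubly resonant points of $\mathcal B$ can be covered by finitely many sets of diameters at most $d_i>0$, where $\sum d_i^2\lesssim r^2T^{-1}\log\tau$.*

*Proof.* Take $\alpha=(\nu,m)$ and $\alpha'=(\nu',m')$ with $p=m'-m\ne0$, and put
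$$C_{\alpha\alpha'}=\{\kappa\in\mathcal B:|h_\alpha(\kappa)|\le M,\ |h_{\alpha'}(\kappa)|\le M\}.$$
We consider only pairs for which this set is non-empty. Then both indices are active and $|p|\le3\tau$. Since $h_{\alpha'}-h_\alpha$ equals $2p\cdot\kappa$ plus a real constant,
$$|p\cdot\operatorname{Im}\kappa|\le M\quad\text{on }C_{\alpha\alpha'}. \tag{2.6}$$

*The diameter.* For $\kappa,\tilde\kappa\in C_{\alpha\alpha'}$ put $\delta=\kappa-\tilde\kappa$ and $\xi=m+(\kappa+\tilde\kappa)/2$. Then $|\xi|\le2\tau$ and $|p\cdot\delta|\le2M$. Also $|\xi\cdot\delta|\le M$, because $h_\alpha(\kappa)-h_\alpha(\tilde\kappa)=2\xi\cdot\delta$. By (2.6),
$$|\det(p,\xi)|\ge|\det(p,\operatorname{Im}\xi)|\ge|p|(\tau-r)-M\ge|p|\tau/2 .$$
Cramer's rule gives $\operatorname{diam}C_{\alpha\alpha'}\le14M/|p|$. It remains to sum $|p|^{-2}$ over the pairs.

*The possible vectors $p$.* By (2.6),
$$|p\cdot\omega|\le\frac{M+r|p|}{\tau}\le\frac1{4P}+\frac{|p|}{P^2}.$$
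Since $b$ is good, this forces $|p|>P/4$, and then $|p\cdot\omega|\le2|p|/P^2$. By (2.3), for $Q\ge P/4$ there are $O(Q^2/P^2)$ such vectors with $|p|\le Q$. Dyadic summation over the distinct vectors $p$ that occur gives
$$\sum_p|p|^{-2}\lesssim P^{-2}\log\tau. \tag{2.7}$$

*The sum over pairs.* Suppose first that $|\nu'|>r\tau/3$. By fact 2, for given $\alpha$ and $p$ there are $O(1)$ choices of $\alpha'$. By Lemma 2.3 and (2.7), these pairs contribute
$$\lesssim\frac{r\tau}{T}\cdot\frac{\log\tau}{P^2}=\frac{r^2\log\tau}{T}.$$
The same bound holds for pairs with $|\nu|>r\tau/3$.

Finally, suppose that $|\nu|,|\nu'|\le r\tau/3$. By fact 3, both $|s|$ and $|s'|$ are within $P/9+6r$ of $\tau$. If $s$ and $s'$ had the same sign, we would get $|p|\le2P/9+18r<P/4$, which is impossible. So $|p|\ge\tau$, and these pairs contribute $O\big((r\tau/T)^2\tau^{-2}\big)=O(r^2/T^2)$. ∎

### 2.3 Proof of Proposition 2.1

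Suppose that every point of $\Gamma$ with $|\operatorname{Im}\kappa|>\tau_1$ is doubly resonant. Since $T^{-1}\log\tau\to0$, Lemmas 2.2 and 2.4 show, after increasing $\tau_1$, that $\operatorname{Im}\kappa$ is not good at any such point.

*Step 1: a single rational direction.* For primitive $p\in\mathbb Z^2$, taken up to sign, let $E_p$ be the set of $b$ with $|b|>\tau_1$ that satisfy (2.2). These sets are relatively closed in $\{|b|>\tau_1\}$ and form a locally finite family. They are disjoint, since two solutions of (2.2) satisfy $|\det(p,p')|\le1/2$. They cover all the vectors with $|b|>\tau_1$ that are not good.

The function $|\operatorname{Im}\kappa|^2$ is proper on $\mathbb C^2/\mathbb Z^2$. It has no local maximum on $\Gamma$, since its pull-back under a parametrisation of a branch is subharmonic and non-constant. Hence it is unbounded on $\Gamma/\mathbb Z^2$, and also on each connected component of $(\Gamma/\mathbb Z^2)\cap\{|\operatorname{Im}\kappa|>\tau_1\}$.

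Fix such a component $\Gamma_0$. By connectedness, $\operatorname{Im}\Gamma_0$ lies in a single $E_p$. Therefore
$$|p\cdot\operatorname{Im}\kappa|\le|\operatorname{Im}\kappa|^{2/5}\quad\text{on }\Gamma_0. \tag{2.8}$$

*Step 2: an asymptote.* Complete $p$ to a basis $p,q$ of $\mathbb Z^2$. Use the coordinates $X=e^{2\pi ip\cdot\kappa}$ and $Y=e^{2\pi iq\cdot\kappa}$ on $\mathbb C^2/\mathbb Z^2$. By (2.8),
$$\big|\log|X|\big|\le C\big(1+\big|\log|Y|\big|\big)^{2/5}\quad\text{on }\Gamma_0. \tag{2.9}$$
Replacing $q$ by $-q$ if necessary, we may assume that $\inf_{\Gamma_0}|Y|=0$.

For small $\eta$, the set $\Gamma_0\cap\{|Y|<\eta\}$ is a curve that projects properly to the punctured disc $0<|Y|<\eta$, by (2.9). So it is the zero set of
$$\Phi(X,Y)=X^n+c_1(Y)X^{n-1}+\dots+c_n(Y),\qquad n\ge1,$$
with $c_j$ holomorphic in the punctured disc. By (2.9), each $c_j$ and also $1/c_n$ is $O(|Y|^{-1/2})$. Hence the $c_j$ extend holomorphically to $Y=0$, and $c_n(0)\ne0$.

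Let $X_0\ne0$ be a root of $\Phi(\cdot,0)$. Since $\Phi(X_0,Y)=O(|Y|)$, the polynomial $\Phi(\cdot,Y)$ has a root within $O(|Y|^{1/n})$ of $X_0$.

Choose $c\in\mathbb C$ with $e^{2\pi ic|p|^2}=X_0$, and a real unit vector $\omega\perp p$ with $q\cdot\omega>0$. Put $\kappa(\zeta)=cp+\zeta\omega$. We have shown that $\operatorname{dist}(\kappa(\zeta),\Gamma)$ decays exponentially as $\operatorname{Im}\zeta\to+\infty$.

At the nearby point of $\Gamma$ some index satisfies $|h_\alpha|\le M$, and there $|\nabla h_\alpha|=O(\operatorname{Im}\zeta)$. So for large $\tau$, every $\zeta$ in the square $[0,1]+i[\tau,\tau+1]$ satisfies
$$|h_\alpha(\kappa(\zeta))|\le M+1\quad\text{for some }\alpha. \tag{2.10}$$

*Step 3: the contradiction.* On this square $\kappa(\zeta)=i\tau\omega+O(1)$. By (2.1), an index that occurs in (2.10) satisfies $m\cdot\omega=O(1)$ and $|(\nu,m)|=\tau+O(1)$. It lies within bounded distance of a circle of radius $\tau$ in $\mathbb R^3$, so there are $O(\tau)$ such indices.

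For each of them,
$$h_\alpha(\kappa(\zeta))=\zeta^2+2(m\cdot\omega)\zeta+\text{const}.$$
The sum of the two roots is real, so one root lies in the closed lower half-plane. Thus (2.10) confines $\zeta$ to a disc of radius $(M+1)/\tau$ about the other root. These discs have total area $O(1/\tau)$, so they cannot cover a unit square. ∎

## 3. Band edges

Let $V\in L^\infty(\mathbb R^3)$ be real and $2\pi\mathbb Z^3$-periodic. Let $\mathcal H$ be the $L^2$ space, over one period cell, of functions that are $2\pi$-periodic in $y,z$ and satisfy $u(x+2\pi,y,z)=e^{2\pi i\theta}u(x,y,z)$. We consider two cases.

- **Case I:** $2\theta\notin\mathbb Z$.
- **Case II:** $2\theta\in\mathbb Z$, $V$ is even in $x$, and $\mathcal H$ is replaced by its subspace of functions even in $x$, or by its subspace of functions odd in $x$.

With $D=-i\nabla_{y,z}$, define on the $H^2$ functions in $\mathcal H$ the operator
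$$H(\kappa)=-\partial_x^2+(D+\kappa)\cdot(D+\kappa)+V,\qquad\kappa\in\mathbb C^2 .$$
It is Fredholm of index zero, and $H(\kappa)^*=H(\bar\kappa)$.

The operator $H(\kappa)-V$ is diagonal, with entries $h_{\nu,m}(\kappa)$, in the orthogonal basis $\chi_\nu(x)e^{im\cdot(y,z)}$. Here $\chi_\nu$ is $e^{i\nu x}$, $\cos\nu x$ or $\sin\nu x$, according to the case, and $\nu$ runs over a subset of $\theta+\mathbb Z$.

Call $\kappa$ *singular* if either $\dim\ker H(\kappa)\ge2$, or $\dim\ker H(\kappa)=1$ and
$$\langle\partial_{\kappa_j}H(\kappa)u,v\rangle=0\qquad(j=1,2,\ u\in\ker H(\kappa),\ v\in\ker H(\kappa)^*).$$
The set $Z$ of singular points is $\mathbb Z^2$-periodic.

**Theorem 3.1.** *In Cases I and II, $Z$ is a closed discrete subset of $\mathbb C^2$.*

*Proof. Step 1: $Z$ is analytic.* Near any given point, block Gaussian elimination factors the holomorphic Fredholm family as
$$H(\kappa)=U_1(\kappa)\,(E(\kappa)\oplus\mathrm{Id})\,U_2(\kappa).$$
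Here $U_1,U_2$ are holomorphic and invertible, and $E$ is a holomorphic square matrix. The definition of a singular point is unchanged by these factors.

We have $\partial_j\det E=\operatorname{tr}(\operatorname{adj}E\,\partial_jE)$. The adjugate vanishes if $\dim\ker E\ge2$. If $\dim\ker E=1$, it is a non-zero multiple of $uv^*$, where $u$ spans $\ker E$ and $v$ spans $\ker E^*$. So locally
$$Z=\{\det E=0,\ \nabla\det E=0\}.$$

*Step 2: the averaged operator.* Let $\Pi$ denote averaging over $(y,z)$. Consider the self-adjoint operator $A=-\partial_x^2+\bar V(x)$ on $\Pi\mathcal H$, where $\bar V$ is the average of $V$ over $(y,z)$.

All eigenvalues of $A$ are simple. In Case I, a double eigenvalue would make the monodromy matrix equal to $e^{2\pi i\theta}\mathrm{Id}$, although its determinant is $1$. In Case II, the solutions of a given parity form a one-dimensional space.

By min–max, the eigenvalues of $A$ are within $w=\|V\|_\infty$ of the numbers $\nu^2$, listed in increasing order. The consecutive differences of these numbers tend to infinity. Hence any two eigenvalues of $A$ differ by at least some $g>0$. Fix
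$$M=1+2w+4w^2/g .$$

*Step 3: a singular point $\kappa=a+ib$ with $|b|^2>w$ is doubly resonant.* Suppose not. After an integer translation of $\kappa$, we have $|h_{\nu,m}(\kappa)|>M$ whenever $m\ne0$.

Let $u\in\ker H(\kappa)$ be a unit vector. Its coefficients in the normalised basis satisfy
$$h_\alpha u_\alpha=-(Vu)_\alpha, \tag{3.1}$$
so $\|(1-\Pi)u\|\le w/M$. Also
$$(A+\kappa\cdot\kappa)\Pi u=-\Pi V(1-\Pi)u,$$
and the right side has norm at most $w^2/M$.

Let $\phi$ be a normalised eigenfunction of $A$ whose eigenvalue is closest to $-\kappa\cdot\kappa$. All other eigenvalues are at distance at least $g/2$ from $-\kappa\cdot\kappa$. Therefore
$$\|u-\langle u,\phi\rangle\phi\|\le\frac wM+\frac{2w^2}{gM}\le\frac12 .$$
In particular $\dim\ker H(\kappa)=1$. The same estimate, with the same $\phi$, holds for a unit vector $v\in\ker H(\bar\kappa)$. Hence $|\langle u,v\rangle|\ge\frac34-\frac14=\frac12$.

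The operator $b\cdot\nabla_\kappa H=2b\cdot(D+\kappa)$ is diagonal, with entries $\operatorname{Im}h_\alpha+2i|b|^2$. Using (3.1), we get
$$|\langle(b\cdot\nabla_\kappa H)u,v\rangle|\ge2|b|^2|\langle u,v\rangle|-\sum_\alpha|h_\alpha u_\alpha||v_\alpha|\ge|b|^2-w>0 .$$
This contradicts the singularity of $\kappa$.

*Step 4.* If $Z$ is not discrete, it contains a periodic curve. If $Z\ne\mathbb C^2$, take the union of its one-dimensional components. If $Z=\mathbb C^2$, take $\mathbb C\times\mathbb Z$. Step 3 then contradicts Proposition 2.1. ∎

**Proof of Theorem 1.** Rescale by putting
$$\theta=\frac{k_x}{2\pi},\qquad\kappa=\frac k{2\pi},\qquad V=-\frac{\mu}{4\pi^2}\,\varepsilon_0\Big(\frac{\cdot}{2\pi}\Big).$$
By (S) we are in Case I or Case II. Let $k^0\in K_\mu$. Then $H(k^0/2\pi)$ has a non-trivial kernel. In Case II this holds for at least one parity, and we restrict to that parity.

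Suppose the kernel is spanned by one vector $u$. Then $\mu$ continues to a simple analytic eigenvalue $\lambda(k)$ of the weighted problem. This eigenvalue takes no values in the gap, so $\nabla\lambda(k^0)=0$. Differentiating the eigenvalue equation and pairing with $u$ gives $\langle\partial_{\kappa_j}H\,u,u\rangle=0$ for $j=1,2$.

So $k^0/2\pi$ is singular, whatever the dimension of the kernel. By Theorem 3.1, the compact torus $\mathbb B$ contains only finitely many such points. ∎

**Proof of Corollary 4.** Rescale the period to $2\pi$, and let $\mu$ be the extremal value. Let $S\subset\mathbb R^3$ be the set of quasimomenta at which $\mu$ is either a multiple eigenvalue or a simple eigenvalue with zero gradient. It contains the extremal set. It is real-analytic, by Step 1 above applied with three parameters.

By Theorem 3.1 for $V-\mu$, the intersection of $S$ with each plane $k_i=\theta$, $2\theta\notin\mathbb Z$, is discrete, for $i=1,2,3$. If $\dim S\ge2$, then $S$ contains a smooth surface. Some coordinate $k_i$ is a submersion on an open part of this surface. Then $S\cap\{k_i=\theta\}$ contains an arc for an interval of values of $\theta$, which is a contradiction. ∎

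## 4. The space $\mathcal V_\mu$

The use of a space of virtual states to count weakly coupled eigenvalues goes back, at the bottom of the spectrum, to Birman and to Weidl [16]. Here we determine this space at an arbitrary gap edge.

Let $\mathcal Q$ be the space of $k_x$-quasiperiodic functions in $H^1(\Omega)$. It is the form domain of both $L_0$ and $L$. Let $\mathcal Q_-$ and $\mathcal Q_+$ be its intersections with the spectral subspaces of $L_0$ below and above the gap. Put
$$e_\mu[u]=\big\||L_0-\mu|^{1/2}u\big\|_0^2 .$$
By the Cauchy–Schwarz inequality,
$$\Big|\int_\Omega u\bar f\Big|^2\le e_\mu[u]\,G_\mu(f)\qquad(u\in\mathcal Q,\ f\in\mathcal R_\mu). \tag{4.1}$$
The Floquet decomposition [10] gives, for $f\in L^2_c$,
$$G_\mu(f)=\frac1{4\pi^2}\int_{\mathbb B}\sum_j\frac{\big|\int_\Omega f\,\overline{\psi_j(\cdot,k)}\big|^2}{|\lambda_j(k)-\mu|}\,dk. \tag{4.2}$$
Near $k^0\in K_\mu$, define the analytic vector function
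$$g_f(k)=\Big(\int_\Omega f\,\overline{\phi_i(\cdot,k)}\Big)_{i=1}^d .$$
The $d$ bands that meet at $(k^0,\mu)$ contribute at least $|g_f|^2/\|B\|$ to the sum in (4.2). Where $B$ is invertible, they contribute exactly $\langle B^{-1}g_f,g_f\rangle$.

**Lemma 4.1.** *The following hold for every $k_x$.*

(a) *$N(\mu)\ge n(\mu)$.*

(b) *Every non-zero $\psi\in\mathcal V_\mu$ is non-zero almost everywhere.*

(c) *For $\psi\in\mathcal V_{\mu_1}$ and $R>0$ there are $u_i\in\mathcal Q_+$ with $e_{\mu_1}[u_i]\to0$ and $u_i\to\psi$ in $L^2(\Omega_R)$. The same holds with $\mu_0,\mathcal Q_-$ in place of $\mu_1,\mathcal Q_+$.*

*Proof.* (a) Since $B\ge0$ and $B(k^0)=0$, we have $\nabla B(k^0)=0$. So $\|B(k)\|\le C|k-k^0|^2$. The function $|k-k^0|^{-2}$ is not locally integrable in the plane, so $g_f(k^0)=0$ for all $f\in\mathcal R_\mu$.

Thus $\mathcal V_\mu$ contains every $\psi_j(\cdot,k^0)$ with $\lambda_j(k^0)=\mu$. These functions are linearly independent, because distinct points of $\mathbb B$ give distinct characters of the translation group.

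(b) For $\varphi\in C_c^\infty(\Omega)$, the function $f=(-\Delta-\mu\varepsilon_0)\varphi$ satisfies $G_\mu(f)=e_\mu[\varphi]<\infty$. So $-\Delta\psi=\mu\varepsilon_0\psi$ in $\Omega$, and $\psi$ is locally in $H^2$. On a connected open set, a solution of a Schrödinger equation with bounded potential that vanishes on a set of positive measure vanishes identically. This follows from [6] and the strong unique continuation theorem.

(c) Consider the subspace
$$\{(u|_{\Omega_R},\,|L_0-\mu|^{1/2}u):u\in\mathcal Q\}\subset L^2(\Omega_R)\oplus L^2(\Omega,\varepsilon_0).$$
If $(f,v)$ is orthogonal to it, then self-adjointness gives $f/\varepsilon_0=-|L_0-\mu|^{1/2}v$. So $f\in\mathcal R_\mu$, and $(f,v)$ is orthogonal to $(\psi|_{\Omega_R},0)$. Hence this last vector lies in the closure of the subspace.

We obtain $u_i\in\mathcal Q$ with the two required limits. Their components on the other side of the gap have squared norm at most $e_\mu[u_i]/(\mu_1-\mu_0)\to0$, so they can be discarded. ∎

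**Lemma 4.2.** *Suppose that $K_\mu$ is finite. Then* (1.1) *holds. Moreover, for every $R>0$:*

(a) *If $\Pi_\mu$ is the orthogonal projection of $L^2(\Omega_R)$ onto $\mathcal V_\mu|_{\Omega_R}$, then*
$$\|u-\Pi_\mu u\|^2_{L^2(\Omega_R)}\le C_R\,e_\mu[u]\qquad(u\in\mathcal Q).$$

(b) *For every $\delta>0$ there is a subspace of finite codimension in $\mathcal Q$ on which $\|u\|^2_{L^2(\Omega_R)}\le\delta\,e_\mu[u]$.*

*Proof.* Each $k^0\in K_\mu$ is an isolated zero of the analytic function $\det B\ge0$. The Łojasiewicz inequality bounds $\det B$ below by a power of $|k-k^0|$. So there are $\ell\in\mathbb N$ and $c>0$ such that
$$B(k)\ge c|k-k^0|^{2\ell}\quad\text{near each }k^0\in K_\mu .$$

Let $\mathcal V'\subset L^2_{\rm loc}$ be the finite-dimensional span of the functions $\partial_k^\beta\phi_i(\cdot,k^0)$ with $|\beta|<\ell$ and $k^0\in K_\mu$. Let $\mathcal R'\subset L^2_c$ be its annihilator. For $f\in\mathcal R'\cap L^2(\Omega_R)$, Taylor's formula gives $|g_f(k)|\le C_R\|f\||k-k^0|^\ell$. Hence $\langle B^{-1}g_f,g_f\rangle\le C_R\|f\|^2$ near $k^0$, with a new constant.

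In (4.2), separate the contribution of the bands meeting at $(k^0,\mu)$ over a disc of small radius $\rho$ about each $k^0$. In all remaining terms, $|\lambda_j(k)-\mu|\ge c_\rho(\lambda_j(k)+1)$. Thus, for $f\in\mathcal R'\cap L^2(\Omega_R)$,
$$G_\mu(f)\le C_R\,\rho^2\|f\|^2+c_\rho^{-1}\big\|(L_0+1)^{-1/2}(f/\varepsilon_0)\big\|_0^2. \tag{4.3}$$
In particular $\mathcal R'\subset\mathcal R_\mu$. By finite-dimensional duality, $\mathcal V_\mu\subset\mathcal V'$, the space $\mathcal R_\mu$ is the annihilator of $\mathcal V_\mu$, and
$$N(\mu)=\dim L^2_c/\mathcal R_\mu<\infty .$$

*Proof of* (1.1). The map $f\mapsto(g_f\bmod I(k^0))_{k^0\in K_\mu}$ has kernel $\mathcal R_\mu$. We show that it is onto.

Fix $k^0$ and $g\in\mathcal O^d$. For $f_i=\mathbf 1_{(0,1)^3}\,\varepsilon_0\,\phi_i(\cdot,k^0)$, the vectors $g_{f_i}(k^0)$ form the standard basis of $\mathbb C^d$. So $g=\sum a_ig_{f_i}$ with $a_i\in\mathcal O$.

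By Hermite interpolation in the variables $e^{ik_y},e^{ik_z}$, choose trigonometric polynomials $p_i$ that agree with $a_i$ to order $\ell$ at $k^0$ and vanish to order $\ell$ at the other points of $K_\mu$. Translating $f$ by $m\in\mathbb Z^2$ multiplies $g_f$ by $e^{-ik\cdot m}$. So a finite combination $f$ of translates of the $f_i$ satisfies $g_f=\sum p_ig_{f_i}$ near every point of $K_\mu$.

Germs that vanish to order $\ell$ belong to $I$. Hence $f$ maps to the class of $g$ at $k^0$ and to zero at the other points. This proves (1.1).

*Proof of* (a). By (4.3), the form $G_\mu$ is bounded on a closed subspace of finite codimension in $\mathcal R_\mu\cap L^2(\Omega_R)$. It is finite on a finite-dimensional complement. So $G_\mu(f)\le C_R\|f\|^2$ on all of $\mathcal R_\mu\cap L^2(\Omega_R)$.

The function $f=\mathbf 1_{\Omega_R}(u-\Pi_\mu u)$ annihilates $\mathcal V_\mu$, so it lies in this space. It satisfies $\int u\bar f=\|f\|^2$. Now apply (4.1).

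*Proof of* (b). By Rellich's theorem, the last term of (4.3) is a compact quadratic form on $L^2(\Omega_R)$. Choose $\rho$ with $C_R\rho^2\le\delta/2$. Then $G_\mu(f)\le\delta\|f\|^2$ on a subspace $\mathcal F$ of finite codimension in $L^2(\Omega_R)$. If $f=\mathbf 1_{\Omega_R}u$ belongs to $\mathcal F$, then (4.1) gives $\|f\|^2\le\delta\,e_\mu[u]$. ∎

## 5. Counting eigenvalues

We use a variational principle for gaps, in the spirit of [8], and include its proof.

**Lemma 5.1.** *Let $S$ be a self-adjoint operator whose form domain $\mathcal Q$ is the direct sum of two closed subspaces $\mathcal Q_\pm$. Let $F_\lambda$ be the form of $S-\lambda$.*

(a) *Let $\alpha<\beta$. Suppose that $F_\alpha\le0$ on a subspace $\mathcal A_-$ of codimension $d_-$ in $\mathcal Q_-$, and $F_\beta\ge0$ on a subspace $\mathcal A_+$ of codimension $d_+$ in $\mathcal Q_+$. Then $\operatorname{rank}\mathbf 1_{(\alpha,\beta)}(S)\le d_-+d_+$.*

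(b) *Let $\gamma<\beta$, and suppose that $\pm F_\gamma\ge c\|\cdot\|_{\mathcal Q}^2$ on $\mathcal Q_\pm$ for some $c>0$. If $U\subset\mathcal Q_+$ is finite-dimensional and $F_\beta<0$ on $(U+\mathcal Q_-)\setminus\{0\}$, then $\operatorname{rank}\mathbf 1_{(\gamma,\beta)}(S)\ge\dim U$.*

*Proof.* (a) Let $\mathcal E=\operatorname{ran}\mathbf 1_{(\alpha,\beta)}(S)$. Suppose that $a_-+a_+\in\mathcal E$ with $a_\pm\in\mathcal A_\pm$. Write $a_\pm=f_\pm\pm w$, with $f_\pm\in\mathcal E$ and $w\perp\mathcal E$. Then
$$0\ge F_\alpha[a_-]-F_\beta[a_+]=F_\alpha[f_-]+\big(-F_\beta[f_+]\big)+(\beta-\alpha)\|w\|^2 .$$
Each of the three terms is positive unless its argument vanishes. So $\mathcal E\cap(\mathcal A_-+\mathcal A_+)=\{0\}$, which proves (a).

(b) For $u=u_++u_-$ in the domain of $S$,
$$\operatorname{Re}\langle(S-\gamma)u,u_+-u_-\rangle=F_\gamma[u_+]-F_\gamma[u_-]\ge c\big(\|u_+\|^2_{\mathcal Q}+\|u_-\|^2_{\mathcal Q}\big).$$
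So $\gamma\notin\operatorname{spec}S$. Let $\Pi=\mathbf 1_{(-\infty,\gamma)}(S)$. The form $-F_\gamma$ is an equivalent inner product on $\Pi\mathcal Q$.

For $v\in\mathcal Q_-$ we have $-F_\gamma[\Pi v]\ge-F_\gamma[v]\ge c\|v\|^2_{\mathcal Q}$. So $\Pi:\mathcal Q_-\to\Pi\mathcal Q$ is injective with closed range. If $y=y_++y_-\in\Pi\mathcal Q$ is $F_\gamma$-orthogonal to this range, then $F_\gamma(y,y_-)=0$, and
$$0\le F_\gamma[y_+]=F_\gamma[y]+F_\gamma[y_-]\le F_\gamma[y].$$
This forces $y=0$. Hence the map is bijective.

It follows that $(U+\mathcal Q_-)\cap\ker\Pi$ has dimension $\dim U$. Since $F_\beta$ is negative definite on this space, $\mathbf 1_{(\gamma,\beta)}(S)$ is injective on it. ∎

We apply the lemma to $S=L$, with the subspaces $\mathcal Q_\pm$ of Section 4. Fix $R$ such that $\varepsilon_1$ vanishes outside $\Omega_R$. For $\lambda\in[\mu_0,\mu_1]$ and $u=u_++u_-$,
$$F_\lambda[u]=e_\lambda[u_+]-e_\lambda[u_-]-\lambda\int\varepsilon_1|u|^2. \tag{5.1}$$

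**Proof of Theorem 3(a).** By Theorem 1, both edge sets are finite. Apply Lemma 4.2(b) at both edges, with $\delta\mu_1\|\varepsilon_1\|_\infty\le1$. By (5.1), $F_{\mu_1}\ge0$ on a subspace of finite codimension in $\mathcal Q_+$, and $F_{\mu_0}\le0$ on a subspace of finite codimension in $\mathcal Q_-$. Lemma 5.1(a) gives the result. ∎

We now turn to weak defects. Let $C>1$ be a sufficiently large constant, depending only on $\varepsilon_0$, $k_x$, the gap and $R$. Assume that $\|\varepsilon_1\|_\infty\le1/(2C)$. For $\psi,v\in L^2(\Omega_R)$ we then have
$$\Big|\int\varepsilon_1|\psi+v|^2-\int\varepsilon_1|\psi|^2\Big|\le C\int\varepsilon_1^2|\psi|^2+\frac2C\|v\|^2_{L^2(\Omega_R)}. \tag{5.2}$$

**Lower bound.** We claim that, for every $k_x$,
$$\mathcal N(\varepsilon_1)\ge\iota_{\mu_1}(\varepsilon_1-C\varepsilon_1^2)+\iota_{\mu_0}(-\varepsilon_1-C\varepsilon_1^2). \tag{5.3}$$
Let $\gamma=(\mu_0+\mu_1)/2$. The form $e_\gamma$ is equivalent to the squared $H^1$ norm. So for large $C$, (5.1) gives $\pm F_\gamma\ge c\|\cdot\|_{\mathcal Q}^2$ on $\mathcal Q_\pm$.

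Let $\mathcal W\subset\mathcal V_{\mu_1}$ be a finite-dimensional subspace on which $\int(\varepsilon_1-C\varepsilon_1^2)|\psi|^2$ is positive definite. Applying Lemma 4.1(c) to a basis of $\mathcal W$, we obtain linear maps $J_i:\mathcal W\to\mathcal Q_+$ with $e_{\mu_1}[J_i\psi]\to0$ and $J_i\psi\to\psi$ in $L^2(\Omega_R)$. For $v\in\mathcal Q_-$, (5.1) and (5.2) give
$$F_{\mu_1}[J_i\psi+v]\le\Big(e_{\mu_1}[J_i\psi]-\mu_1\!\int(\varepsilon_1-C\varepsilon_1^2)|J_i\psi|^2\Big)+\Big(\frac{2\mu_1}C\|v\|^2_{L^2}-(\mu_1-\mu_0)\|v\|_0^2\Big).$$
For large $C$ the second bracket is negative definite in $v$. For large $i$ the first is negative definite in $\psi$, and in particular $J_i$ is injective. By Lemma 5.1(b), $L$ has at least $\dim\mathcal W$ eigenvalues in $(\gamma,\mu_1)$.

If $\mu_0>0$, the same argument for $-L$, with $\mathcal Q_\pm$ interchanged, gives at least $\iota_{\mu_0}(-\varepsilon_1-C\varepsilon_1^2)$ eigenvalues in $(\mu_0,\gamma)$. If $\mu_0=0$, then $\mathcal V_{\mu_0}=\{0\}$. This proves (5.3).

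**Upper bound.** Suppose that $K_{\mu_1}$ is finite. The form $\int(\varepsilon_1+C\varepsilon_1^2)|\psi|^2$ is non-positive on a subspace $\mathcal W'\subset\mathcal V_{\mu_1}$ of codimension $\iota_{\mu_1}(\varepsilon_1+C\varepsilon_1^2)$. Put
$$\mathcal A_+=\{u\in\mathcal Q_+:\Pi_{\mu_1}u\in\mathcal W'|_{\Omega_R}\}.$$
Its codimension in $\mathcal Q_+$ is at most that number. By (5.1), (5.2) and Lemma 4.2(a), for $u\in\mathcal A_+$ and large $C$,
$$F_{\mu_1}[u]\ge e_{\mu_1}[u]-\frac{2\mu_1}C\|u-\Pi_{\mu_1}u\|^2_{L^2(\Omega_R)}\ge0 .$$

In the same way, if $K_{\mu_0}$ is finite, then $F_{\mu_0}\le0$ on a subspace $\mathcal A_-\subset\mathcal Q_-$ of codimension at most $\iota_{\mu_0}(-\varepsilon_1+C\varepsilon_1^2)$. So if both edge sets are finite, Lemma 5.1(a) gives
$$\mathcal N(\varepsilon_1)\le\iota_{\mu_1}(\varepsilon_1+C\varepsilon_1^2)+\iota_{\mu_0}(-\varepsilon_1+C\varepsilon_1^2). \tag{5.4}$$

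**Proof of Theorem 2.** The assertions about $N(\mu)$ were proved in Lemmas 4.1 and 4.2.

Let $\varepsilon_1\ge0$. Then $\varepsilon_1-C\varepsilon_1^2\ge\varepsilon_1/2$. By Lemma 4.1(b), the corresponding form is positive definite on all of $\mathcal V_{\mu_1}$. So (5.3) gives $\mathcal N(\varepsilon_1)\ge N(\mu_1)$. If $N(\mu_1)=\infty$, we are done.

Otherwise $K_{\mu_1}$ is finite, by Lemma 4.1(a). The space $\mathcal A_+$ constructed above has codimension at most $N(\mu_1)$. Also $F_{\mu_0}\le0$ on all of $\mathcal Q_-$, by (5.1). Lemma 5.1(a) gives $\mathcal N(\varepsilon_1)\le N(\mu_1)$.

The case $\varepsilon_1\le0$ is symmetric. ∎

**Proof of Theorem 3(b).** Apply (5.3) and (5.4) to $\varepsilon_1=tW$. The positive index of a non-degenerate form on a finite-dimensional space is stable under small perturbations. So for small $t>0$, both bounds equal $\iota_{\mu_1}(W)+\iota_{\mu_0}(-W)$. ∎

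## 6. Evaluating the count

**Proposition 6.1.** *Let $k^0$ be an isolated point of $K_\mu$, of multiplicity $d$.*

(a) *If $B(k)\ge c|k-k^0|^\gamma$ near $k^0$ for some $\gamma<4$, then $N_{k^0}=d$.*

(b) *If $d=1$ and $B\asymp\xi^{2a}+\eta^{2b}$ in analytic coordinates centred at $k^0$, with $a,b\in\mathbb N$, then*
$$N_{k^0}=\#\Big\{(i,j)\in\mathbb Z_{\ge0}^2:\frac{2i+1}{2a}+\frac{2j+1}{2b}\le1\Big\}.$$
*For $a=1$ this equals $\lceil b/2\rceil$.*

(c) *If $d=1$, then $N_{k^0}=1$ if and only if $B=\xi^2+\eta^2$ or $B=\xi^2+\eta^4$ in suitable analytic coordinates.*

*Proof.* (a) As in Lemma 4.1(a), every $g\in I(k^0)$ vanishes at $k^0$. Conversely, if $g(k^0)=0$, then $\langle B^{-1}g,g\rangle\le C|k-k^0|^{2-\gamma}$, which is integrable.

(b) Give $\xi^i\eta^j$ the weight $\frac i{2a}+\frac j{2b}$. Let $w$ be the least weight occurring in a germ $g\ne0$. Substituting $\xi=t^{1/(2a)}\xi'$ and $\eta=t^{1/(2b)}\eta'$ shows that, as $t\to0$,
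$$\int_{t/2<\xi^{2a}+\eta^{2b}\le t}\frac{|g|^2}{B}\,d\xi\,d\eta\asymp t^{\,2w+\frac1{2a}+\frac1{2b}-1}.$$
Summing over dyadic $t$, we see that $g\in I(k^0)$ if and only if this exponent is positive. So the monomials listed in (b) form a basis of $\mathcal O/I(k^0)$.

(c) Suppose that the Hessian of $B$ at $k^0$ is non-zero. Since $B\ge0$ has an isolated zero, the analytic splitting lemma gives $B=\xi^2+\eta^{2b}$ for some $b\ge1$. By (b), $N_{k^0}=1$ exactly when $b\le2$.

If the Hessian vanishes, then $B\ge0$ implies $B\le C|k-k^0|^4$. Every $g\in I(k^0)$ then vanishes to second order, so $N_{k^0}\ge3$. ∎

Part (a) with $\gamma=2$ recovers the count of [3]. The upper bound in (ND) is automatic, as the proof of Lemma 4.1(a) shows. I do not address which degenerate normal forms are realised by some medium $\varepsilon_0$.

## References

1. H. Alexander, *Projections of polynomial hulls*, J. Funct. Anal. 13 (1973).
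2. H. Alexander, B. A. Taylor, J. L. Ullman, *Areas of projections of analytic sets*, Invent. Math. 16 (1972).
3. B. M. Brown, V. Hoang, M. Plum, I. Wood, *Spectrum created by line defects in periodic structures*, Math. Nachr. 287 (2014); arXiv:1306.6256.
4. B. M. Brown, V. Hoang, M. Plum, M. Radosz, I. Wood, *Gap localization of TE-modes by arbitrarily weak defects – multiband case*, arXiv:1901.05102.
5. E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
6. D. G. de Figueiredo, J.-P. Gossez, *Strict monotonicity of eigenvalues and unique continuation*, Comm. Partial Differential Equations 17 (1992).
7. N. Filonov, I. Kachkovskiy, *On the structure of band edges of 2-dimensional periodic elliptic operators*, Acta Math. 221 (2018), 59–80.
8. M. Griesemer, H. Siedentop, *A minimax principle for the eigenvalues in spectral gaps*, J. London Math. Soc. 60 (1999).
9. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
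10. P. Kuchment, *Floquet Theory for Partial Differential Equations*, Birkhäuser, 1993.
11. W. Liu, *Irreducibility of the Fermi variety for discrete periodic Schrödinger operators and embedded eigenvalues*, Geom. Funct. Anal. 32 (2022), 1–30.
12. W. Liu, *Irreducibility of the Bloch variety for periodic Schrödinger operators in arbitrary dimension*, arXiv:2609.16763.
13. A. Parzygnat, K. K. Y. Lee, Y. Avniel, S. G. Johnson, *Sufficient conditions for two-dimensional localization by arbitrarily weak defects in periodic potentials with band gaps*, arXiv:1002.4426.
14. Z. Tao, M. Yang, *Band edges of periodic Schrödinger operators are generically isolated and nondegenerate*, arXiv:2608.30189.
15. L. E. Thomas, *Time dependent approach to scattering from impurities in a crystal*, Comm. Math. Phys. 33 (1973).
16. T. Weidl, *Remarks on virtual bound states for semi-bounded operators*, Comm. Partial Differential Equations 24 (1999).
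17. L. Zelenko, *Virtual bound levels in a gap of the essential spectrum of the Schrödinger operator with a weakly perturbed periodic potential*, arXiv:1505.07381.
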